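# The Cameron–Fink formula from a single inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cameron and Fink showed that the Tutte polynomial of a matroid can be recovered by counting lattice points in the Minkowski sum of its base polytope with two dilated simplices. Their proof rests on the integer decomposition theorem for polymatroids. We give a proof consisting of one inequality, one explicit decomposition and a geometric series. It quotes no theorem and does not use the exchange axiom, so the formula holds for every nonempty family of sets of equal size. We also obtain a closed formula for the number of lattice points and a short proof of Cameron and Fink's theorem on the coefficients of their polynomial.

## 1. Introduction

Let $E=\{1,\dots,n\}$ with $n\ge1$, and let $\mathcal B$ be a nonempty family of $r$-element subsets of $E$. For $S\subseteq E$ put

$$\rho(S)=\max_{B\in\mathcal B}|B\cap S|,\qquad \kappa(S)=r-\rho(S),\qquad \nu(S)=|S|-\rho(S),$$

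and let

$$T(x,y)=\sum_{S\subseteq E}(x-1)^{\kappa(S)}(y-1)^{\nu(S)}.$$

When $\mathcal B$ is the set of bases of a matroid, these are its rank, corank, nullity and Tutte polynomial.

Write $\mathbf e_S\in\mathbb R^E$ for the indicator vector of $S$, and $\mathbf e_i$ for $\mathbf e_{\{i\}}$. Set

$$P=\operatorname{conv}\{\mathbf e_B:B\in\mathcal B\},\qquad \Delta=\operatorname{conv}\{\mathbf e_i:i\in E\},\qquad \nabla=-\Delta.$$

For $t,u\in\mathbb N=\{0,1,2,\dots\}$ let

$$Q(t,u)=\#\big((P+u\Delta+t\nabla)\cap\mathbb Z^E\big).$$

**Theorem 1.** *As formal power series in $v$ and $w$,*

$$\sum_{t,u\ge0}Q(t,u)\,v^tw^u=\frac{1}{(1-vw)(1-v)^{n-r}(1-w)^{r}}\;T\!\left(\frac{1-vw}{1-v},\frac{1-vw}{1-w}\right).\tag{1}$$

*Equivalently, as formal power series in $x-1$ and $y-1$,*

$$T(x,y)=\frac{(x+y-xy)^{n+1}}{x^{n-r}y^{r}}\sum_{t,u\ge0}Q(t,u)\left(\frac{xy-y}{x}\right)^{t}\left(\frac{xy-x}{y}\right)^{u}.\tag{2}$$

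*Both identities also hold numerically whenever the quantities raised to the powers $t$ and $u$ have absolute value less than $1$.*

For matroids this is the main theorem of Cameron and Fink [3, Theorem 13 and Corollary 14], [4, Theorem 3.1]. Numbering refers to the arXiv versions throughout.

**A misprint.** Identity (1) is exactly as they state it. Identity (2) is printed in both papers with the prefactor $(xy-x-y)^n(-x)^r(-y)^{n-r}$ and the arguments $\frac{y-xy}{xy-x-y}$ and $\frac{x-xy}{xy-x-y}$. That version is false. For a single coloop we have $Q\equiv1$ and $T=x$, but at $y=1$ the printed expression equals $x/(2-x)$. Identity (2) is what the final substitution of their proof in [4] actually yields.

### Previous proofs

The theorem was announced in [3]. I know of three proofs.

1. Cameron and Fink [4, §3] start from the integer decomposition theorem: every lattice point of a sum of integral generalised permutohedra is a sum of lattice points of the summands [8, Corollary 46.2c]. They note that the matroid partition theorem could be used instead. They normalise the resulting expressions using cancellations and basis exchanges, sort the points by their sets of positive coordinates, and evaluate a double sum of binomial coefficients. They reach (2) through an auxiliary polynomial $Q'$, whose existence they take from McMullen's polynomiality theorem [7]. This is the most direct of the three proofs.
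2. Bernardi, Kálmán and Postnikov [2, §5 and Theorem 13.2] relate both $Q'$ and $T$ to their polymatroid Tutte polynomial. This uses their theory of polymatroid activities and cone decompositions of $\mathbb Z^n$.
3. Berget, Eur, Spink and Tseng [1, §10] derive the result from a Hirzebruch–Riemann–Roch-type formula on the permutohedral variety.

### What is new

I keep two ideas from this work. Sorting lattice points by their positive coordinates is from [4], as is the intermediate identity (4) below. Summing over all points of $\mathbb Z^n$, with one monomial for each point, is from [2].

The new step is the proof of Lemma 2. We never convert a real decomposition of a lattice point into an integral one, and we never put a decomposition into normal form. Instead, a real decomposition gives one inequality, and that inequality lets us write down an integral decomposition from scratch. This removes the integer decomposition theorem and the cancellation and exchange argument. The binomial sums and McMullen's theorem are not needed either.

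The complete proof is Section 2. It applies to every family $\mathcal B$, including those for which $P$ is not a generalised permutohedron and the decomposition theorem is unavailable. To my knowledge this extension is new, as is the closed formula (5).

Sections 3 and 4 are not needed for Theorem 1. They derive the other forms of the theorem given in [3], and the second main result of that paper.

## 2. Proof of Theorem 1

Write $|f|$ for the sum of the coordinates of a nonnegative vector $f$. Thus $u\Delta$ is the set of real vectors $f\ge0$ with $|f|=u$.

Every $z\in\mathbb Z^E$ can be written uniquely as

$$z=\mathbf e_S+a-b,\qquad S\subseteq E,\quad a\in\mathbb N^{S},\quad b\in\mathbb N^{E\setminus S},$$

where $a$ and $b$ are extended by zero. Necessarily $S=\{i:z_i\ge1\}$.

**Lemma 2.** *Let $t,u\in\mathbb N$. The point $z=\mathbf e_S+a-b$ lies in $P+u\Delta+t\nabla$ if and only if, for some $k\in\mathbb N$,*

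$$u=\nu(S)+|a|+k\qquad\text{and}\qquad t=\kappa(S)+|b|+k.$$

*Proof.* Suppose $z=p+f-g$ with $p\in P$, $f\in u\Delta$ and $g\in t\Delta$. Summing the coordinates in $S$ gives

$$|S|+|a|\le\rho(S)+u,$$

so $k=u-\nu(S)-|a|$ is a nonnegative integer. Summing all coordinates gives $|S|+|a|-|b|=r+u-t$, which rearranges to $t=\kappa(S)+|b|+k$.

Conversely, given $k$, choose $B\in\mathcal B$ with $|B\cap S|=\rho(S)$. Then

$$z=\mathbf e_B+\big(\mathbf e_{S\setminus B}+a+k\mathbf e_1\big)-\big(\mathbf e_{B\setminus S}+b+k\mathbf e_1\big).\tag{3}$$

Since $|S\setminus B|=\nu(S)$ and $|B\setminus S|=\kappa(S)$, the two brackets lie in $u\Delta$ and $t\Delta$ respectively. ∎

By the lemma, the triples $(z,t,u)$ counted by the left side of (1) correspond bijectively to the quadruples $(S,a,b,k)$. Summing geometric series over $k$ and over the coordinates of $a$ and $b$ gives

$$
\begin{aligned}
\sum_{t,u\ge0}Q(t,u)\,v^tw^u
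&=\sum_{S,a,b,k}v^{\kappa(S)+|b|+k}\,w^{\nu(S)+|a|+k}\\
&=\frac1{1-vw}\sum_{S\subseteq E}\frac{v^{\kappa(S)}\,w^{\nu(S)}}{(1-v)^{n-|S|}(1-w)^{|S|}}.
\end{aligned}\tag{4}
$$

This holds formally, and all the series converge absolutely for $|v|,|w|<1$. Since $|S|=r-\kappa(S)+\nu(S)$, the term indexed by $S$ equals

$$\frac{1}{(1-v)^{n-r}(1-w)^r}\left(\frac{v(1-w)}{1-v}\right)^{\kappa(S)}\left(\frac{w(1-v)}{1-w}\right)^{\nu(S)}.$$

The two bracketed fractions are $\frac{1-vw}{1-v}-1$ and $\frac{1-vw}{1-w}-1$. This proves (1).

To get (2), put $v=(xy-y)/x$ and $w=(xy-x)/y$. With $D=x+y-xy$ we have $1-vw=D$, $1-v=D/x$ and $1-w=D/y$, so (1) becomes (2). ∎

## 3. A closed formula and the polynomial $Q'$

For $S\subseteq E\setminus\{1\}$ write $S^+=S\cup\{1\}$ and $S'=E\setminus S^+$. Let $\rho^*(A)=\max_{B\in\mathcal B}|A\setminus B|$, which for a matroid is the dual rank function. Note that

$$\kappa(S^+)=\min_{B\in\mathcal B}|B\cap S'|=|S'|-\rho^*(S').$$

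**Corollary 3.** *For all $t,u\in\mathbb N$,*

$$Q(t,u)=\sum_{S\subseteq E\setminus\{1\}}\binom{t+\rho^*(S')}{|S'|}\binom{u+\rho(S)}{|S|}.\tag{5}$$

*In particular, $Q$ is a polynomial of degree $n-1$. Write $Q(t,u)=\sum c_{ij}\binom ti\binom uj$ and define $Q'(x,y)=\sum c_{ij}(x-1)^i(y-1)^j$. Then*

$$Q'(x,y)=\frac{x^{n-r}y^r}{x+y-1}\,T\!\left(\frac{x+y-1}{y},\frac{x+y-1}{x}\right),\tag{6}$$

*and, with $D=x+y-xy$,*

$$T(x,y)=\frac{D^{n-1}}{x^{n-r-1}y^{r-1}}\,Q'\!\left(\frac xD,\frac yD\right).\tag{7}$$

For matroids, (6) and (7) are Theorems 10 and 11 of [3].

*Proof.* For $S\subseteq E\setminus\{1\}$ put $\varepsilon=\rho(S^+)-\rho(S)\in\{0,1\}$ and

$$h_S=\frac{v^{\kappa(S^+)}}{(1-v)^{|S'|+1}}\cdot\frac{w^{\nu(S)}}{(1-w)^{|S|+1}}.$$

In the last sum of (4), the terms indexed by $S$ and $S^+$ add up to

$$\big(v^{\varepsilon}(1-w)+w^{1-\varepsilon}(1-v)\big)h_S=(1-vw)\,h_S.$$

Hence

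$$\sum_{t,u\ge0}Q(t,u)\,v^tw^u=\sum_{S\subseteq E\setminus\{1\}}h_S.\tag{8}$$

For $0\le m\le s$ we have $\sum_{u\ge0}\binom{u+m}{s}w^u=w^{s-m}/(1-w)^{s+1}$. Comparing coefficients in (8) therefore gives (5).

Now put $v=1-1/x$ and $w=1-1/y$. Then $\sum_t\binom ti v^t=x(x-1)^i$ and $\sum_u\binom uj w^u=y(y-1)^j$, so

$$\sum_{t,u\ge0}Q(t,u)\,v^tw^u=xy\,Q'(x,y).\tag{9}$$

Since $1-vw=(x+y-1)/(xy)$, identity (1) becomes (6). Replacing $(x,y)$ by $(x/D,y/D)$ in (6) gives (7). ∎

For the matroid on $\{1,2,3\}$ with bases $\{1\}$ and $\{2\}$, formula (5) reads

$$Q(t,u)=\binom{t+2}2+(t+1)(u+1)+(t+1)u+\binom{u+1}2.$$

Thus $Q(2,1)=16$, in agreement with [3, Example 12].

## 4. The coefficients of $Q'$

In this section $\mathcal B$ is the set of bases of a matroid. Fix $t,u>0$ and reals $\alpha_1<\dots<\alpha_n$ and $\beta_1<\dots<\beta_n$. Cameron and Fink subdivide $u\Delta+P+t\nabla$ by projecting the lower faces of

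$$\operatorname{conv}\{(u\mathbf e_i,\alpha_i)\}+(P\times\{0\})+\operatorname{conv}\{(-t\mathbf e_i,\beta_i)\}.$$

Write $\Delta_X=\operatorname{conv}\{\mathbf e_i:i\in X\}$ and $\nabla_Y=-\Delta_Y$. Each $\gamma\in\mathbb R^E$ selects, by maximising the functional $(\gamma,-1)$, a cell $u\Delta_X+G+t\nabla_Y$. Here

- $X$ is the set of $i$ maximising $u\gamma_i-\alpha_i$,
- $Y$ is the set of $i$ maximising $-t\gamma_i-\beta_i$,
- $G$ is the face of $P$ maximising $\gamma$.

All cells arise in this way. A face of a Minkowski sum determines the corresponding faces of the summands, so we identify the cell with the triple $(X,G,Y)$. Call it *rigid* if $G$ is a vertex and there is no cell $(X,G',Y)$ with $G'\supsetneq G$.

**Theorem 4.** *The number of rigid cells with $1\in X\cap Y$, $\dim\nabla_Y=\ell$ and $\dim\Delta_X=m$ is*

$$(-1)^{n-1-\ell-m}\,[x^\ell y^m]\,Q'.$$

*In particular, the coefficients of $Q'$ alternate in sign.*

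This is [3, Theorem 21 and Corollary 25] and [4, Theorem 4.1], with two corrections to the printed statement. First, $x$ goes with $\nabla$ and $y$ with $\Delta$, as in the definition of $Q'$. Second, the condition $1\in X\cap Y$ is implicit in their argument and cannot be omitted. For $n=2$ and $\mathcal B=\{\{1\}\}$ we have $Q'=x+y-1$, while the subdivision has three rigid vertices.

Their proof uses a basis exchange algorithm, a covering result for lattice points, and inclusion–exclusion on a poset of cells. We use instead the observation that the relevant functionals $\gamma$ form a box.

Call $(i,j)$ an *exchange* of a basis $B$ if $i\in B$, $j\notin B$ and $(B\setminus\{i\})\cup\{j\}$ is a basis. Call $B$ *optimal* at $\gamma$ if it maximises $\gamma\cdot\mathbf e_B$. We need the following classical fact about the greedy basis.

**Lemma 5.** *If $\gamma$ has distinct coordinates, exactly one basis $B$ is optimal. It is the only basis such that $\gamma_i>\gamma_j$ for all its exchanges $(i,j)$. It satisfies $|B\cap U|=\rho(U)$ for every set of the form $U=\{i:\gamma_i\ge\lambda\}$.*

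*Proof.* An optimal basis clearly satisfies the condition on exchanges. Let $B$ be any basis satisfying it. The fundamental circuit of each $j\in U\setminus B$ then lies in $U$. So $B\cap U$ spans $U$, and $|B\cap U|=\rho(U)$. The sets $U$ form a maximal chain of subsets of $E$, so these equations determine $B$. ∎

*Proof of Theorem 4.* Adding a constant to all coordinates of $\gamma$ does not change the cell, so assume $\gamma_1=0$. Put $\alpha_i'=(\alpha_i-\alpha_1)/u$ and $\beta_i'=(\beta_i-\beta_1)/t$. Then $1\in X\cap Y$ exactly when $\gamma$ lies in the box

$$K=\prod_{i\in E}[-\beta_i',\alpha_i'].$$

In that case $X=\{i:\gamma_i=\alpha'_i\}$ and $Y=\{i:\gamma_i=-\beta'_i\}$. So the pairs $(X,Y)$ arising from $K$ are those with $X\cap Y=\{1\}$. The $\gamma$ giving such a pair form the relative interior of a face $K_{X,Y}$ of $K$.

*Step 1: the vertices of the box.* For $S\subseteq E\setminus\{1\}$, let $\gamma^S$ be the vertex of $K$ that is positive on $S$ and negative on $S'$. Any comparison of two of its coordinates is decided by the larger index: for $i>j$, we have $\gamma^S_i>\gamma^S_j$ if $i\in S$, and $\gamma^S_i<\gamma^S_j$ if $i\in S'$.

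For a basis $B$, define its sets of internally and externally passive elements by

$$
\begin{aligned}
I(B)&=\{i:(i,j)\text{ is an exchange of }B\text{ for some }j<i\},\\
J(B)&=\{j:(i,j)\text{ is an exchange of }B\text{ for some }i<j\}.
\end{aligned}
$$

These sets are disjoint and do not contain $1$. By Lemma 5,

$$B\text{ is optimal at }\gamma^S\iff I(B)\subseteq S\text{ and }J(B)\subseteq S'.\tag{10}$$

(This is the interval partition of Crapo [5] and Dawson [6]. Its connection with the subdivision was observed in [3].)

*Step 2: the rigid cells.* We claim that $(X,\mathbf e_B,Y)$ is a rigid cell if and only if $B$ is optimal at every vertex of $K_{X,Y}$.

If $B$ is optimal at these vertices, it is uniquely optimal there by Lemma 5. By convexity it is uniquely optimal throughout $K_{X,Y}$, so the triple is a rigid cell.

Conversely, suppose the triple is a cell, so that $B$ is uniquely optimal at some $\gamma$ in the relative interior of $K_{X,Y}$. Suppose also that $B$ is not optimal at some vertex of $K_{X,Y}$. Move from $\gamma$ towards that vertex until another basis first ties with $B$. This happens before the vertex is reached, hence within the relative interior. It gives a cell $(X,G',Y)$ with $G'\supsetneq\{\mathbf e_B\}$, so the original cell is not rigid. This proves the claim.

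By (10), the rigid cells with $1\in X\cap Y$ are therefore the triples

$$(X,\mathbf e_B,Y)\quad\text{with}\quad X\cap Y=\{1\},\quad I(B)\subseteq X,\quad J(B)\subseteq Y.\tag{11}$$

Give such a cell the weight $(-1)^{n-1-\ell-m}x^\ell y^m$, where $\ell=|Y|-1$ and $m=|X|-1$. For fixed $B$, each element outside $\{1\}\cup I(B)\cup J(B)$ may lie in $Y$, in $X$ or in neither, contributing $x$, $y$ or $-1$. The total weight is thus

$$\sum_{B\in\mathcal B}x^{|J(B)|}\,y^{|I(B)|}\,(x+y-1)^{n-1-|I(B)|-|J(B)|}.\tag{12}$$

*Step 3: the total weight is $Q'$.* This is the matroid case of [2, Theorem 13.2], and it follows directly from Section 3. Let $B$ be optimal at $\gamma^S$. Lemma 5, applied with $U=S$ and $U=S^+$, gives $\nu(S)=|S\setminus B|$ and $\kappa(S^+)=|S'\cap B|$. By (8) and (9), the set $S$ therefore contributes

$$x^{|S'\setminus B|}\,(x-1)^{|S'\cap B|}\;y^{|S\cap B|}\,(y-1)^{|S\setminus B|}$$

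to $Q'$. Fix $B$ and sum over the sets $S$ allowed by (10). Each element of $I(B)$ contributes a factor $y$, and each element of $J(B)$ a factor $x$. Every other element of $E\setminus\{1\}$ contributes $y+(x-1)$ if it lies in $B$, and $(y-1)+x$ if it does not. Hence $Q'$ equals (12). ∎

**Remark.** The cells selected by the vertices $\gamma^S$ are the "top degree faces" of [3]. Cells intersect summand by summand, so the cells (11) are exactly the nonempty intersections of top degree faces. They form the poset that Cameron and Fink enumerate.

Their covering result [3, Proposition 22] can also be read off from (3). Given a lattice point $z$ of $P+u\Delta+t\nabla$ with set of positive coordinates $S$, take $B$ optimal at $\gamma^{S\setminus\{1\}}$. Then $|B\cap S|=\rho(S)$ by Lemma 5, and (3) places $z$ in the corresponding top degree face.

## References

1. A. Berget, C. Eur, H. Spink and D. Tseng, *Tautological classes of matroids*, Invent. Math. 233 (2023), 951–1039. arXiv:2103.08021.
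2. O. Bernardi, T. Kálmán and A. Postnikov, *Universal Tutte polynomial*, Adv. Math. 402 (2022), 108355. arXiv:2004.00683.
3. A. Cameron and A. Fink, *A lattice point counting generalisation of the Tutte polynomial*, FPSAC 2016, DMTCS Proc. BC, 299–310. arXiv:1604.00962.
4. A. Cameron and A. Fink, *The Tutte polynomial via lattice point counting*, J. Combin. Theory Ser. A 188 (2022), 105584. arXiv:1802.09859.
5. H. H. Crapo, *The Tutte polynomial*, Aequationes Math. 3 (1969), 211–229.
6. J. E. Dawson, *A construction for a family of sets and its application to matroids*, in Combinatorial Mathematics VIII, Lecture Notes in Math. 884, Springer, 1981, 136–147.
7. P. McMullen, *Valuations and Euler-type relations on certain classes of convex polytopes*, Proc. London Math. Soc. (3) 35 (1977), 113–135.
8. A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.
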